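\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[centertags]{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kf}{\mathbb{K}_{\mathrm{fin}}}
\newcommand{\Tc}{\mathbb{T}_2^{\mathrm{cont}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\Fr}{\mathfrak{r}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uu}{\underline{u}}
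\newcommand{\uv}{\underline{v}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}

\begin{document}

\title[The $\alpha$-Ford chains as one Feller process]
{The $\alpha$-Ford chains and their diffusion limit as one Feller process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\alpha$-Ford chain rearranges a cladogram by moving one leaf at a time.
Nussbaumer and Winter proved that, as the number of leaves grows, it converges
to a Feller diffusion on algebraic measure trees which is characterized by a
martingale problem. We give a short proof for all $\alpha\in[0,1]$. A counting
argument shows that every finite chain solves the martingale problem of the
limit exactly. The chains therefore extend by continuity to a single Feller
process on a compact space of finite and infinite trees, and the limit theorem
becomes the continuity of its law in the starting point. The evolution of the
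subtree masses and the convergence to equilibrium follow from the same formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}
\label{S:intro}

Cladograms describe phylogenies of which only the branching pattern is known.
We write $\FC_m$ for the finite set of \emph{$m$-cladograms}, the unrooted trees
with $m$ leaves, labelled $1,\dots,m$, in which all other vertices have degree
three. (The set $\FC_1$ consists of a single vertex.)

Fix $\alpha\in[0,1]$. In a cladogram with $n\ge3$ leaves, an edge $e$ receives
the weight $w(e):=1-\alpha$ if it is \emph{external}, i.e., ends in a leaf, and
$w(e):=\alpha$ if it is \emph{internal}. The total weight is
\begin{equation}\label{e:total}
  n(1-\alpha)+(n-3)\alpha=n-3\alpha .
\end{equation}
The \emph{$\alpha$-Ford model} \cite{Ford} starts from the only binary tree with
four leaves, attaches each further leaf to an edge drawn proportionally to its
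weight, and finally labels the leaves in uniformly random order. The values
$\alpha=0,\frac12,1$ give the Yule tree, the uniform tree and the comb.

The same weights define a dynamics with a fixed number of leaves. For
$\Ft\in\FC_m$, let $\Ft_{\wedge k}\in\FC_{m-1}$ arise by deleting leaf $k$,
suppressing the resulting vertex of degree two and closing the gap in the labels.
Let $\Ft^{(k,e)}\in\FC_m$ arise by reinserting leaf $k$ at the edge $e$ of
$\Ft_{\wedge k}$. For $m\ge4$, the \emph{$\alpha$-Ford chain} on $\FC_m$ has the
generator (see \cite[Section~4]{NW})
\begin{equation}\label{e:chain}
  \widetilde\Omega^m_\alpha\phi(\Ft)
  :=\sum_{k=1}^m\ \sum_{e\in\mathrm{edge}(\Ft_{\wedge k})}
     w(e)\big(\phi(\Ft^{(k,e)})-\phi(\Ft)\big).
\end{equation}
We denote its rate matrix by
$Q_m(\Fs,\Ft):=\widetilde\Omega^m_\alpha\one_\Ft(\Fs)$. For $m\le3$ there is only
one cladogram, and $Q_m:=0$.

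Large cladograms are compared in the space $\T_2$ of binary \emph{algebraic measure
trees} $\chi=(T,c,\mu)$ of L\"ohr and Winter \cite{LW}, which is recalled in
Section~\ref{S:space}. Its topology is defined through the probabilities
$\Phi^{m,\Ft}(\chi)$ that $m$ independent samples from $\mu$ span the shape $\Ft$.
The trees with non-atomic $\mu$ form the subspace $\Tc$. Unlabelled $N$-cladograms
with the uniform measure on their leaves form the finite subspace $\T_2^N$. Since
\eqref{e:chain} is invariant under relabelling, it induces a Markov chain
$X^{N,\alpha}$ on $\T_2^N$, whose generator we call $\Omega^N_\alpha$. Put
$\CD:=\mathrm{span}\{\Phi^{m,\Ft}:m\in\N,\ \Ft\in\FC_m\}$ and
\begin{equation}\label{e:Omega}
  \Omega_\alpha\Phi^{m,\Ft}:=\sum_{\Fs\in\FC_m}\Phi^{m,\Fs}\,Q_m(\Fs,\Ft),
  \qquad \Ft\in\FC_m,
\end{equation}
extended linearly. On $\Tc$ this is the average of
$\widetilde\Omega^m_\alpha\one_\Ft$ over the shape of a sample, which is the
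operator of \cite{NW}. Our purpose is to give a short proof of the following
result of Nussbaumer and Winter \cite[Theorem~1]{NW}.

\begin{theorem}[The well-posed martingale problem]\label{T:main}
Let $\alpha\in[0,1]$. There is a Feller process $X=X^\alpha$ on $\Tc$ with
continuous paths which, when started in any probability measure $P_0$ on $\Tc$,
has the following properties.
\begin{enumerate}
\item[(i)] If the (possibly random) initial states $X^{N,\alpha}_0\in\T_2^N$
converge in law to $P_0$, then $X^{N,\alpha}$ converges in law to $X$ in the
Skorokhod space $D([0,\infty),\T_2)$.
\item[(ii)] For all $\Phi\in\CD$, the process
\begin{equation}\label{e:mp}
  \Phi(X_t)-\Phi(X_0)-\int_0^t\Omega_\alpha\Phi(X_s)\,\dd s,\qquad t\ge0,
\end{equation}
is a martingale. Every measurable $\Tc$-valued process with initial law $P_0$ and
this property, Markov or not, has the same finite-dimensional distributions as $X$.
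\end{enumerate}
\end{theorem}

The process $X^\alpha$ is known as the \emph{$\alpha$-Ford diffusion}. For
$\alpha=\frac12$ the chain goes back to Aldous \cite{Aldous}, and the theorem is due
to L\"ohr, Mytnik and Winter \cite{LMW}; a different construction, which retains
edge lengths, is given in \cite{FPRW}. The proof in \cite{NW} expands the generator
for $\alpha=0$, takes the expansion for $\alpha=\frac12$ from \cite{LMW}, combines
the two linearly, and obtains uniqueness from a Feynman--Kac duality with a
backward chain. A second route is the theory of up-down chains and intertwiners
\cite{Fulman,BO09,BO12}. The work closest to ours is that of F\'eray and
Rivera-Lopez \cite{FRL}. From a commutation relation between insertion and deletion
they construct eigenfunctions, describe a limiting semigroup in diagonal form, and
prove convergence to it. Their theory covers the Aldous chain, for which it recovers
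the limit of \cite{LMW} and triangular formulas of Gambelin \cite{Gambelin}.

The proof below requires no convergence of operators, because
\begin{equation}\label{e:exact}
  \Omega^N_\alpha\Phi=\Omega_\alpha\Phi\quad\text{on }\T_2^N,
  \qquad\text{for all }\Phi\in\CD\text{ and }N\ge4 .
\end{equation}
Thus a single semigroup, given on $\CD$ by the matrices $e^{tQ_m}$, governs all the
finite chains. It extends by continuity to the closure of the set of finite trees,
and the diffusion is what it does on the added points. We need no dual chain, no
eigenfunctions and no distinction between values of $\alpha$. Apart from elementary
tools we quote two facts, neither of which involves the Ford dynamics: the
compactness of $\T_2$, on which the earlier proofs also rest, and the continuity of
the law of a Feller process in its initial law (Propositions~\ref{P:compact}
and~\ref{P:Feller}).

Several ingredients have precedents. Identity \eqref{e:exact} is an intertwining
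relation in the sense of \cite{BO12,FRL}, and for $\alpha=\frac12$ it is a form of
the triangular formulas just mentioned. For $\alpha=0$ it is implicit in
\cite[Section~5]{NW}, where a term of order $1/N$ is discarded as an error. The urn
property of the weights in Lemma~\ref{L:urn} is well known (compare \cite{PW}), and
adjoining limit trees to the finite ones is familiar from Doob--Martin
compactifications \cite{EGW}. The contribution here is the direct count that proves
\eqref{e:exact}, and its use to treat the chains and their limit as one process.

The second main result of \cite{NW} also follows quickly. For $\uu\in T^3$, let
$\eta_i(\uu)$ be the mass of the component of $T\setminus\{c(\uu)\}$ that contains
$u_i$, with $\eta_i(\uu):=0$ if $u_i=c(\uu)$. On $\Tc$ the vector $\eta(\uu)$ lies
almost surely in the simplex $\Delta:=\{\eta\in[0,1]^3:\eta_1+\eta_2+\eta_3=1\}$,
whose corners we call $\ue_1,\ue_2,\ue_3$. For continuous $f$ on $\Delta$ consider
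the \emph{mass polynomial}
$\Phi^f(\chi):=\int f(\eta(\uu))\,\mu^{\otimes3}(\dd\uu)$. For
$f\in\CC^2([0,1]^3)$ and $\eta\in\Delta$ put
\begin{equation}\label{e:G}
\begin{aligned}
  G_\alpha f:={}&\sum_{i,j}\eta_i(\delta_{ij}-\eta_j)\partial^2_{ij}f
     +(2-\alpha)\sum_i(1-3\eta_i)\partial_if\\
  &+(2-3\alpha)\sum_i\big(f(\ue_i)-f\big)
     +\frac\alpha2\sum_{i\ne j}\Theta_{ij}f,
\end{aligned}
\end{equation}
where
$\Theta_{ij}f(\eta):=\int_0^1(\partial_jf-\partial_if)
\big(\eta+s\eta_i(\ue_j-\ue_i)\big)\,\dd s$.
For $\eta_i>0$ this equals
$\big(f(\eta+\eta_i(\ue_j-\ue_i))-f(\eta)\big)/\eta_i$, so $\Phi^{G_\alpha f}$ is
the expression in \cite[Theorem~2]{NW}.

\begin{theorem}[Extended martingale problem for subtree masses]\label{T:mass}
Let $X$ be the $\alpha$-Ford diffusion and $f\in\CC^2([0,1]^3)$. Then
$\Phi^f(X_t)-\Phi^f(X_0)-\int_0^t\Phi^{G_\alpha f}(X_s)\,\dd s$, $t\ge0$, is a
martingale.
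\end{theorem}

\smallskip
\noindent{\bf Outline. }
Section~\ref{S:space} places the finite and the continuum trees in one compact
space. Section~\ref{S:chain} proves \eqref{e:exact}. Section~\ref{S:limit} deduces
Theorem~\ref{T:main} and convergence to equilibrium. Section~\ref{S:mass}, which is
not needed for Theorem~\ref{T:main}, proves Theorem~\ref{T:mass}.

\section{The state space: finite and continuum trees}
\label{S:space}

We recall the setting of \cite{LW} and then single out the part of $\T_2$ on which
the process will live.

\begin{definition}[Binary algebraic measure trees]
An \emph{algebraic tree} is a set $T\neq\emptyset$ with a symmetric map
$c\colon T^3\to T$ such that, for all $x,y,z,v\in T$,
\begin{gather*}
  c(x,y,y)=y,\qquad c(x,y,c(x,y,z))=c(x,y,z),\\
  c(x,y,z)\in\{c(x,y,v),\,c(x,z,v),\,c(y,z,v)\}.
\end{gather*}
The sets $\CS_x(y):=\{z\ne x:c(x,y,z)\ne x\}$, $y\ne x$, are the \emph{components}
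of $T\setminus\{x\}$, and their number is the \emph{degree} of $x$. Leaves have
degree one and branch points degree at least three. We require $T$ to be separable
in the topology generated by the components, and to have at most countably many
edges, i.e., pairs $x\ne y$ with $c(x,y,T)=\{x,y\}$.

The space $\T_2$ consists of the triples $(T,c,\mu)$ in which all degrees are at most
three and $\mu$ is a Borel probability measure whose atoms, if any, are leaves. Two
triples are identified if they have $c$-closed subsets of full measure that are
related by a bijection preserving $c$ and $\mu$.
\end{definition}

\begin{definition}[Sample shapes]
The \emph{shape} $\Fs_{(T,c)}(\uu)$ of points $u_1,\dots,u_m\in T$, none of them a
branch point, is the unique finite binary tree whose leaves are these points and for
which the identity on the leaves extends to a map into $T$ that preserves the branch
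point maps. The leaf $u_i$ carries the label $i$, so a repeated point gives a leaf with
several labels. Let $\overline\FC_m\supseteq\FC_m$ be the finite set of all shapes and
\[
  \Phi^{m,\Ft}(T,c,\mu):=\mu^{\otimes m}\{\uu:\Fs_{(T,c)}(\uu)=\Ft\},
  \qquad\Ft\in\overline\FC_m .
\]
Linear combinations of these functions are called \emph{shape polynomials}. They
generate the \emph{sample shape topology} on $\T_2$.
\end{definition}

Samples from $\mu$ almost surely avoid the branch points. The shape of a subsample is
obtained by deleting the other labels and the leaves left without a label.

\begin{proposition}[{Compactness; \cite[Theorem~3]{LW}}]\label{P:compact}
In the sample shape topology, $\T_2$ is compact and metrizable.
\end{proposition}

Let $\epsilon(\chi)$ be the probability that two independent samples from $\mu$
coincide. This is a shape polynomial, hence continuous. It equals $1/N$ on $\T_2^N$ and
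vanishes exactly on $\Tc$, which is therefore closed. Put
\[
  \Kf:=\bigcup_{N\ge4}\T_2^N,\qquad \K:=\Kf\cup\Tc .
\]
For a tree in $\K$, a new sample point avoids $m-1$ distinct earlier ones with
probability $1-(m-1)\epsilon$. Hence, for $m\ge2$, $k\le m$ and $\Fr\in\FC_{m-1}$,
\begin{equation}\label{e:consistent}
  \sum_{\Fs\in\FC_m:\ \Fs_{\wedge k}=\Fr}\Phi^{m,\Fs}
  =\big(1-(m-1)\epsilon\big)\,\Phi^{m-1,\Fr}\qquad\text{on }\K .
\end{equation}
From now on all functions are restricted to $\K$.

\begin{lemma}[Density]\label{L:dense}
The space $\K$ is compact, $\Kf$ is dense in $\K$, and $\CD$ is dense in $\CC(\K)$.
\end{lemma}

\begin{proof}
Each $\T_2^N$ is finite, so a point of the closure of $\Kf$ lies in $\Kf$ or has
$\epsilon=0$. Conversely, let $\chi=(T,c,\mu)\in\Tc$, let $U_1,U_2,\dots$ be independent
with law $\mu$, and let $\chi_N\in\T_2^N$ be the unlabelled shape of $U_1,\dots,U_N$.
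For $\Ft\in\overline\FC_m$,
\[
  \Phi^{m,\Ft}(\chi_N)=N^{-m}\sum_{i_1,\dots,i_m\le N}
     \one\{\Fs_{(T,c)}(U_{i_1},\dots,U_{i_m})=\Ft\}.
\]
This has mean $\Phi^{m,\Ft}(\chi)+O(1/N)$ and variance $O(1/N)$, because terms without
a common index are independent. So $\chi_N\to\chi$ almost surely along a subsequence.
Thus $\K$ is the closure of $\Kf$ in $\T_2$, and it is compact.

By \eqref{e:consistent}, $\CD$ is stable under multiplication by $\epsilon$. If
$\Ft\in\overline\FC_m$ has $j$ leaves and $\Fr\in\FC_j$ is obtained by numbering them,
then $\Phi^{m,\Ft}=\epsilon^{m-j}\Phi^{j,\Fr}$ on $\K$. So $\CD$ contains all shape
polynomials. These form an algebra, since $\Phi^{m,\Ft}\Phi^{m',\Ft'}$ is the
probability of an event determined by the shape of $m+m'$ samples. They include the
constants and separate points, and the Stone--Weierstrass theorem applies.
\end{proof}

\section{The $\alpha$-Ford chain on finite trees}
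\label{S:chain}

In this section we prove \eqref{e:exact} by computing both of its sides. Let $m\ge4$
and $\Ft\in\FC_m$. There is exactly one edge $e_k$ of $\Ft_{\wedge k}$ at which
inserting leaf $k$ gives $\Ft$. Write $w_k(\Ft)$ for its weight. By \eqref{e:total}
and \eqref{e:chain},
\[
  Q_m(\Fs,\Ft)=\sum_{k=1}^m w_k(\Ft)\,\one\{\Fs_{\wedge k}=\Ft_{\wedge k}\}
     -m(m-1-3\alpha)\,\one\{\Fs=\Ft\},
\]
and so \eqref{e:Omega} and \eqref{e:consistent} give, on $\K$,
\begin{equation}\label{e:triangular}
  \Omega_\alpha\Phi^{m,\Ft}
  =\big(1-(m-1)\epsilon\big)\sum_{k=1}^m w_k(\Ft)\,\Phi^{m-1,\Ft_{\wedge k}}
     -m(m-1-3\alpha)\,\Phi^{m,\Ft}.
\end{equation}

For the other side we need one property of the weights. Let $\uv$ be a tuple of at least
three distinct leaves of a finite binary tree, and let $\Fr$ be its shape. A leaf $y$
outside $\uv$ \emph{lies over} the edge $e$ of $\Fr$ if the shape of $(\uv,y)$ arises by
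inserting $y$ at $e$. An edge of the tree \emph{lies over} $e$ if a new leaf inserted at
it would lie over $e$.

\begin{lemma}[Weights count leaves]\label{L:urn}
The total weight of the edges lying over $e$ equals $w(e)$ plus the number of leaves
lying over $e$.
\end{lemma}

\begin{proof}
Build the tree from $\Fr$ by inserting the leaves outside $\uv$ one at a time. At the
start the claim is trivial. An insertion replaces an edge $e'$ by three edges of weights
$w(e')$, $\alpha$ and $1-\alpha$. These edges and the new leaf lie over the same edge of
$\Fr$ as $e'$ did. For that edge both sides increase by one, and for the others nothing
changes.
\end{proof}

\begin{proposition}[Equality of generators]\label{P:exact}
For $N\ge4$, $m\in\N$ and $\Ft\in\FC_m$, we have
$\Omega^N_\alpha\Phi^{m,\Ft}=\Omega_\alpha\Phi^{m,\Ft}$ on $\T_2^N$.
\end{proposition}

\begin{proof}
Both sides vanish if $m\le3$ or $m>N$, so let $4\le m\le N$. On $\T_2^N$, the function
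$n_\Ft:=N^m\Phi^{m,\Ft}$ counts the $m$-tuples of distinct leaves with shape $\Ft$. Moving
a leaf $x$ affects only the tuples that contain $x$. We regard all of these as removed
from the count, and add those which have shape $\Ft$ after the move.

By \eqref{e:total} each leaf moves at rate $N-1-3\alpha$. Tuples are therefore removed at
total rate $m(N-1-3\alpha)\,n_\Ft$.

A tuple that is added with the moved leaf $x$ in position $k$ consists of one of the
$n_{\Ft_{\wedge k}}$ tuples $\uv$ of shape $\Ft_{\wedge k}$ and one of the $N-m+1$ leaves
$x$ outside $\uv$. It is added precisely when $x$ is reinserted at an edge lying over
$e_k$. By Lemma~\ref{L:urn}, applied to the tree without $x$, this happens at rate
\[
  w_k(\Ft)+\#\{y\ne x:\ y\text{ is a leaf lying over }e_k\}.
\]
Sum over $\uv$ and $x$. The first term gives $(N-m+1)\,w_k(\Ft)\,n_{\Ft_{\wedge k}}$. The
second counts a tuple of shape $\Ft$, namely $\uv$ with $y$ in position $k$, together with
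a leaf $x$ outside it, and so gives $(N-m)\,n_\Ft$. Altogether,
\begin{align*}
  \Omega^N_\alpha n_\Ft
  &=(N-m+1)\sum_{k=1}^m w_k(\Ft)\,n_{\Ft_{\wedge k}}
     +m(N-m)\,n_\Ft-m(N-1-3\alpha)\,n_\Ft\\
  &=(N-m+1)\sum_{k=1}^m w_k(\Ft)\,n_{\Ft_{\wedge k}}-m(m-1-3\alpha)\,n_\Ft .
\end{align*}
After division by $N^m$ this is the right-hand side of \eqref{e:triangular}.
\end{proof}

\section{The $\alpha$-Ford chain in the diffusion limit}
\label{S:limit}

We now join the finite chains into one process on $\K$. A \emph{Feller semigroup} on a
compact metric space $E$ is a strongly continuous semigroup of positive linear operators
on $\CC(E)$ that preserve the constants. We use the following textbook fact, which is
Theorem~4.2.7 together with Theorem~4.2.5, for a constant sequence of semigroups, in
\cite{EK}.

\begin{proposition}[Feller processes]\label{P:Feller}
Given a Feller semigroup on a compact metric space $E$ and a probability measure $\nu$ on
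$E$, there is a Markov process with this semigroup, initial law $\nu$ and c\`adl\`ag paths.
Its law $\PP_\nu$ on $D([0,\infty),E)$ depends weakly continuously on $\nu$.
\end{proposition}

Write $\bPhi^m:=(\Phi^{m,\Ft})_{\Ft\in\FC_m}$ as a row vector, so that \eqref{e:Omega}
reads $\Omega_\alpha\bPhi^m=\bPhi^mQ_m$.

\begin{proposition}[One semigroup for all trees]\label{P:semigroup}
There is a Feller semigroup $(S_t)_{t\ge0}$ on $\K$ which on each $\T_2^N$, $N\ge4$, is the
semigroup of $X^{N,\alpha}$. It satisfies
\begin{equation}\label{e:semigroup}
  S_t\bPhi^m=\bPhi^m e^{tQ_m},\qquad m\in\N,\ t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
For $F\in\CC(\K)$ define $S_tF$ on $\Kf$ by $S_tF:=e^{t\Omega^N_\alpha}F$ on $\T_2^N$.
Proposition~\ref{P:exact} says that $\Omega^N_\alpha\bPhi^m=\bPhi^mQ_m$ on $\T_2^N$, and
summing the exponential series gives \eqref{e:semigroup} on $\Kf$. The right-hand side of
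\eqref{e:semigroup} is continuous on $\K$, so $S_tF$ has a continuous extension to $\K$ for
$F\in\CD$. As $S_t$ contracts the supremum norm, Lemma~\ref{L:dense} shows that $S_tF$ has
a unique continuous extension for every $F\in\CC(\K)$. Linearity, positivity, $S_t1=1$ and
the semigroup law hold on $\Kf$, and hence on $\K$. Strong continuity holds on $\CD$ by
\eqref{e:semigroup}, and hence on $\CC(\K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\PP_\nu$ be the laws that Proposition~\ref{P:Feller} associates with $(S_t)$, and let
$X$ have law $\PP_{P_0}$.

\smallskip\noindent\emph{Convergence.}
If $\nu_N$ is the law of $X^{N,\alpha}_0$, then $X^{N,\alpha}$ has law $\PP_{\nu_N}$. So
$\nu_N\Rightarrow P_0$ implies $X^{N,\alpha}\Rightarrow X$ by Proposition~\ref{P:Feller}.
This is~(i).

\smallskip\noindent\emph{Paths.}
For $\delta>0$, let $A_\delta$ be the set of c\`adl\`ag paths $\omega$ in $\K$ with
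\[
  \epsilon(\omega_t)\le\delta\quad\text{and}\quad
  \big|\Phi^{m,\Ft}(\omega_t)-\Phi^{m,\Ft}(\omega_{t-})\big|\le m\delta
  \qquad\text{for all }t,\ m\text{ and }\Ft\in\FC_m .
\]
This set is closed, because Skorokhod convergence is locally uniform convergence after
time changes. At most $mN^{m-1}$ of the $m$-tuples of leaves contain a given leaf, so a
move changes $\Phi^{m,\Ft}$ by at most $m/N$. Hence $X^{N,\alpha}\in A_\delta$ once
$N\ge1/\delta$. By Lemma~\ref{L:dense}, any $\chi\in\Tc$ is a limit of finite trees, and
their sizes $1/\epsilon$ tend to infinity. Proposition~\ref{P:Feller} and the portmanteau
theorem give $\PP_{\delta_\chi}(A_\delta)=1$ for all $\delta>0$. A path that lies in every
$A_\delta$ stays in $\Tc$, and it is continuous because $\CD$ separates points. Integrating
over $\chi$, we see that $X$ has continuous paths in $\Tc$. Every continuous function on
the closed set $\Tc$ extends continuously to $\K$, so $(S_t)$ restricts to a Feller
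semigroup on $\Tc$.

\smallskip\noindent\emph{Martingale problem.}
By \eqref{e:semigroup}, $\Omega_\alpha$ is the restriction to $\CD$ of the generator of
$(S_t)$. In particular its linear extension is unambiguous, and \eqref{e:mp} is a
martingale by Dynkin's formula. Conversely, let $Y$ be a measurable process for which
\eqref{e:mp} is a martingale for all $\Phi\in\CD$, with respect to a filtration $(\CF_t)$
to which $Y$ is adapted. Fix $s\ge0$, $B\in\CF_s$ and $m$. The row vector
$v(t):=\E[\one_B\,\bPhi^m(Y_{s+t})]$ satisfies
\[
  v(t)=v(0)+\int_0^t v(r)\,Q_m\,\dd r ,
\]
and therefore $v(t)=v(0)e^{tQ_m}$. By \eqref{e:semigroup} this means that
$\E[F(Y_{s+t})\,|\,\CF_s]=S_tF(Y_s)$ for $F\in\CD$, and by density for all $F\in\CC(\K)$.
Thus $Y$ is Markov with semigroup $(S_t)$, and its finite-dimensional distributions are
determined by $P_0$. This is~(ii).
\end{proof}

Convergence to equilibrium was left open in \cite{NW}. It is proved in \cite{LMW} for
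$\alpha=\frac12$, and it is one of the general conclusions of \cite{FRL}. Here it can be
read off from \eqref{e:triangular}. Let $\pi_m$ be the law of the $\alpha$-Ford model on
$\FC_m$, which is uniform for $m\le4$. The \emph{$\alpha$-Ford algebraic measure tree} is
the random element of $\Tc$ whose sample shapes have the annealed laws $\pi_m$.

\begin{corollary}[Ergodicity]
For every $P_0$, the law of $X_t$ converges as $t\to\infty$ to that of the $\alpha$-Ford
algebraic measure tree, which is the only invariant law.
\end{corollary}

\begin{proof}
Put $a^m_t(\Ft):=\E[\Phi^{m,\Ft}(X_t)]$. For $m\le4$ we have $a^m_t=\pi_m$ by
exchangeability. For $m\ge5$, the number $\lambda_m:=m(m-1-3\alpha)$ is positive, and
\begin{align*}
  \frac{\dd}{\dd t}a^m_t(\Ft)
   &=\sum_{k=1}^m w_k(\Ft)\,a^{m-1}_t(\Ft_{\wedge k})-\lambda_m a^m_t(\Ft),\\
  0&=\sum_{k=1}^m w_k(\Ft)\,\pi_{m-1}(\Ft_{\wedge k})-\lambda_m\pi_m(\Ft).
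\end{align*}
The first line is \eqref{e:triangular} with $\epsilon=0$. The second follows by
conditioning on the label of the leaf inserted last in the Ford model. By induction on $m$,
$a^m_t\to\pi_m$. Since $\Tc$ is compact and $\CD$ is dense, the law of $X_t$ converges to
the stated limit. This limit is invariant by the Feller property, and every invariant law
must equal it.
\end{proof}

\section{Application to sample subtree masses}
\label{S:mass}

For polynomial $f$, the mass polynomial $\Phi^f$ is a shape polynomial on $\Tc$, so
Theorem~\ref{T:mass} reduces to evaluating \eqref{e:triangular}. All identities in this
section hold on $\Tc$, where $\epsilon=0$.

\begin{proof}[Proof of Theorem~\ref{T:mass}]
Polynomials are dense in $\CC^2([0,1]^3)$, and $\sup_\Delta|G_\alpha f|$ is bounded by a
constant times $\|f\|_{\CC^2}$. By Theorem~\ref{T:main}(ii), it thus suffices to show that
$\Phi^f\in\CD$ and $\Omega_\alpha\Phi^f=\Phi^{G_\alpha f}$ for monomials
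$f=\eta^k:=\eta_1^{k_1}\eta_2^{k_2}\eta_3^{k_3}$. Constants are trivial, so let
$m:=k_1+k_2+k_3+3\ge4$.

Split $\{1,\dots,m\}$ into blocks $B_1,B_2,B_3$ of sizes $k_i+1$. Let $A\subseteq\FC_m$
consist of the cladograms with a branch point whose three branches carry exactly these
blocks. Condition on one sample point $u_i$ from each block. Up to a null set, the shape
lies in $A$ if and only if, for each $i$, the other $k_i$ points of $B_i$ fall into the
component of $T\setminus\{c(\uu)\}$ containing $u_i$. Hence
$\Phi^f=\sum_{\Ft\in A}\Phi^{m,\Ft}$, and \eqref{e:triangular} gives
\[
  \Omega_\alpha\Phi^f=\sum_{i=1}^3C_i-m(m-1-3\alpha)\Phi^f,\qquad
  C_i:=\sum_{l\in B_i}\sum_{\Ft\in A}w_l(\Ft)\,\Phi^{m-1,\Ft_{\wedge l}} .
\]

Suppose that $k_i\ge1$. Deleting $l\in B_i$ leaves a cladogram of the same kind with $k$
replaced by $k-\ue_i$. To return to $A$, we may insert $l$ at any edge of the $i$th branch.
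These are $k_i$ external and $k_i-1$ internal edges, of total weight $k_i-\alpha$. Therefore
\[
  C_i=(k_i+1)(k_i-\alpha)\,\Phi^{\eta^{k-\ue_i}} .
\]

Suppose that $k_i=0$, and let $j,h$ be the other two indices, named so that $k_j\ge1$.
Deleting the only label in $B_i$ leaves an edge that separates $B_j$ from $B_h$. So $C_i$ is
the weight of such an edge times the probability $\psi$ that the shape of the remaining
points has one. The end of this edge on the side of $B_j$ divides $B_j$ into two parts.
Summing over the part that avoids a fixed label of $B_j$, according to its size $p$, we get
\[
  \psi=\sum_{p=1}^{k_j}\binom{k_j}{p}\,\Phi^{\eta_i^{p-1}\eta_j^{k_j-p}\eta_h^{k_h}}
      =\Phi^{\Theta_{ij}f}.
\]
If $k_h\ge1$, the weight is $\alpha$, and $\psi=\Phi^{\Theta_{ih}f}$ as well. If $k_h=0$,
the weight is $1-\alpha$, while $\psi=1$ and $\Theta_{ih}f=0$. In both cases
\[
  C_i=\tfrac\alpha2\,\Phi^{\Theta_{ij}f+\Theta_{ih}f}
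      +\tfrac12(2-3\alpha)\,\one\{k_h=0\}.
\]
The last term is present only if $f$ is a power of a single variable, and then for two values
of $i$. Its total is thus $(2-3\alpha)\sum_if(\ue_i)$, and $\Omega_\alpha\Phi^f=\Phi^g$ with
\begin{align*}
  g:={}&\sum_{i:\,k_i\ge1}(k_i+1)(k_i-\alpha)\,\eta^{k-\ue_i}
     +\frac\alpha2\sum_{i:\,k_i=0}\ \sum_{j\ne i}\Theta_{ij}f\\
   &+(2-3\alpha)\sum_if(\ue_i)-m(m-1-3\alpha)f .
\end{align*}

On the other hand, the first line of \eqref{e:G} equals
\[
  \sum_{i:\,k_i\ge1}k_i(k_i+1-\alpha)\,\eta^{k-\ue_i}-(m-3)(m+2-3\alpha)f ,
\]
and $\Theta_{ij}f=-\eta^{k-\ue_i}$ whenever $k_i\ge1$. Since
\begin{gather*}
  k_i(k_i+1-\alpha)-\alpha=(k_i+1)(k_i-\alpha),\\
  (m-3)(m+2-3\alpha)+3(2-3\alpha)=m(m-1-3\alpha),
\end{gather*}
we conclude that $g=G_\alpha f$.
\end{proof}

\begin{thebibliography}{FPRW23}

\bibitem[Ald00]{Aldous}
D.~Aldous, \emph{Mixing time for a Markov chain on cladograms},
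Combin. Probab. Comput. \textbf{9} (2000), 191--204.

\bibitem[BO09]{BO09}
A.~Borodin and G.~Olshanski, \emph{Infinite-dimensional diffusions as limits of random
walks on partitions}, Probab. Theory Related Fields \textbf{144} (2009), 281--318.

\bibitem[BO12]{BO12}
A.~Borodin and G.~Olshanski, \emph{Markov processes on the path space of the
Gelfand--Tsetlin graph and on its boundary}, J. Funct. Anal. \textbf{263} (2012), 248--303.

\bibitem[EGW17]{EGW}
S.~N. Evans, R.~Gr\"ubel and A.~Wakolbinger, \emph{Doob--Martin boundary of R\'emy's tree
growth chain}, Ann. Probab. \textbf{45} (2017), 225--277.

\bibitem[EK86]{EK}
S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence},
Wiley, New York, 1986.

\bibitem[For05]{Ford}
D.~J. Ford, \emph{Probabilities on cladograms: introduction to the alpha model},
arXiv:math/0511246, 2005.

\bibitem[FPRW23]{FPRW}
N.~Forman, S.~Pal, D.~Rizzolo and M.~Winkel, \emph{The Aldous diffusion: a stationary
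evolution of the Brownian CRT}, arXiv:2305.17269, 2023.

\bibitem[FRL25]{FRL}
V.~F\'eray and K.~Rivera-Lopez, \emph{Up-down chains and scaling limits: application to
permuton- and graphon-valued diffusions}, arXiv:2512.20338, 2025.

\bibitem[Ful09]{Fulman}
J.~Fulman, \emph{Commutation relations and Markov chains},
Probab. Theory Related Fields \textbf{144} (2009), 99--136.

\bibitem[Gam]{Gambelin}
R.~Gambelin, doctoral thesis, HAL tel-05202989; cited after \cite{FRL}.

\bibitem[LMW20]{LMW}
W.~L\"ohr, L.~Mytnik and A.~Winter, \emph{The Aldous chain on cladograms in the diffusion
limit}, Ann. Probab. \textbf{48} (2020), 2565--2590.

\bibitem[LW21]{LW}
W.~L\"ohr and A.~Winter, \emph{Spaces of algebraic measure trees and triangulations of the
circle}, Bull. Soc. Math. France \textbf{149} (2021), 55--117; arXiv:1811.11734.

\bibitem[NW20]{NW}
J.~Nussbaumer and A.~Winter, \emph{The algebraic $\alpha$-Ford tree under evolution},
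arXiv:2006.09316, 2020.

\bibitem[PW09]{PW}
J.~Pitman and M.~Winkel, \emph{Regenerative tree growth: binary self-similar continuum
random trees and Poisson--Dirichlet compositions}, Ann. Probab. \textbf{37} (2009),
1999--2041.

\end{thebibliography}

\end{document}
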